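# Limit points of the $k$-th eigenvalue of a graph and forbidden subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a real number is a limit point of the $k$-th smallest eigenvalues of graphs, for some $k$, exactly when it is less than $-2$ or is a negative totally real algebraic number. We also show that the graphs with fewer than $k$ eigenvalues below $\lambda$ have finitely many minimal forbidden subgraphs for every $k$ exactly when $\lambda\geqslant-2$. Both results have counterparts for the $k$-th largest eigenvalue. The critical value $-2$ is handled by a pillar decomposition.

## 1 Introduction

For a graph $G$, let $\lambda_k(G)$ be the $k$-th largest and $\eta_k(G)$ the $k$-th smallest eigenvalue of its adjacency matrix. A real number is a *limit point of $\eta_k$* if it is the limit of pairwise distinct numbers $\eta_k(G_1),\eta_k(G_2),\dots$, and likewise for $\lambda_k$.

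The problem of finding such limit points was raised by Hoffman [11] in 1972. For $\lambda_1$ it was solved by Hoffman and Shearer [19]. For $\eta_1$ it was solved by Hoffman [12], Greaves et al. [9], and Jiang and Polyanskii [14]. Doob [6] took up the problem for the $k$-th largest and the $k$-th smallest eigenvalue. If the index may vary with the graph, then every real number is a limit point, as Zhang and Chen [21] showed. For a fixed index $k\geqslant2$, the published results that we know of give half-lines and some particular values, such as the limit point $\frac12$ of $\lambda_2$ [20]. Table 1 gives an overview. Here $\lambda^*=\rho^{1/2}+\rho^{-1/2}=2.0198\ldots$, where $\rho$ is the real root of $x^3=x+1$.

*Table 1: Known limit points.*

| Eigenvalue | Limit points |
|---|---|
| $\lambda_1$ | a sequence in $[2,\sqrt{2+\sqrt5})$, and all numbers $\geqslant\sqrt{2+\sqrt5}$ |
| $\eta_1$ | a countable subset of $[-2,-1]$, and all numbers $\leqslant-\lambda^*$ |
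| $\lambda_k$, $k\geqslant2$ | include all numbers $\geqslant\sqrt{2+\sqrt5}$ |
| $\eta_k$, $k\geqslant2$ | include all numbers $\leqslant-\lambda^*$ |

We answer the following form of the question of Hoffman and Doob.

**Problem 1.1.** Which real numbers are limit points of $\eta_k$, or of $\lambda_k$, for some $k$?

Limit points are closely tied to forbidden subgraphs. The minimal graphs with $\eta_1<-2$ have at most $10$ vertices [15], and there are $1812$ of them [1]. Bussemaker and Neumaier [1] asked which bounds on $\lambda_1$ or $\eta_1$ lead to finitely many minimal forbidden subgraphs, and Jiang and Polyanskii [13, 14] settled both questions. Cvetković and Simić [5] proved finiteness for the bound $\lambda_2\leqslant(\sqrt5-1)/2$. Recent work on $\lambda_2$ includes [3, 4]. We know of no result of this kind for a general index.

**Problem 1.2.** For which $\lambda$ is the number of minimal graphs with $\eta_k<\lambda$, or with $\lambda_k>\lambda$, finite for every $k$?

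## 2 Outline of the paper

Graphs are simple, and they are finite except for the ultraproducts in Sections 3.4 and 7. Subgraphs are always induced. An algebraic number is *totally real* if all its conjugates are real. It need not be an algebraic integer.

The first main result solves Problem 1.1.

**Theorem 2.1.** *Let $\lambda$ be a real number.*

*(i) $\lambda$ is a limit point of $\eta_k$ for some $k$ if and only if $\lambda<-2$, or $\lambda$ is a totally real algebraic number less than $0$.*

*(ii) $\lambda$ is a limit point of $\lambda_k$ for some $k$ if and only if $\lambda>1$, or $\lambda$ is a totally real algebraic number greater than $-1$.*

*In both cases $\lambda$ is then a limit point for all larger $k$ as well.*

Let $\nu(M)$ be the number of negative eigenvalues of a real symmetric matrix $M$. For real $\theta$ and $\mu$, let $\mathcal F(k,\theta,\mu)$ be the set of graphs $F$, up to isomorphism, that are minimal with the property
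$$\nu\bigl(\theta\mathbf I+A(F)+\mu\mathbf J\bigr)\geqslant k .$$
For $\mu=0$ these are the minimal graphs with $\eta_k<-\theta$. For $\mu=-1$ their complements are the minimal graphs with $\lambda_k>\theta-1$. For $\mu=-\frac12$ their complements are the minimal graphs with at least $k$ Seidel eigenvalues below $1-2\theta$. The second main result solves Problem 1.2.

**Theorem 2.2.** *(i) If $\theta\leqslant2$, then $\mathcal F(k,\theta,\mu)$ is finite for all $k$ and $\mu$.*

*(ii) If $\theta>2$, then $\mathcal F(k,\theta,0)$ and $\mathcal F(k,\theta,-1)$ are infinite for all sufficiently large $k$.*

We do not determine the limit points for an individual $k\geqslant2$, and our proof of finiteness gives no bound. Section 4 shows that any such bound must be enormous.

Section 5 deals with eigenvalues below $-2$. Section 6 deals with eigenvalues above $-2$, where a theorem of Mählmann [17] shows that the relevant graphs are well-quasi-ordered. This fails at $-2$, because all line graphs occur, and Section 7 is devoted to that case.

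There we adapt the method by which Cao, Koolen, Lin and Yu [2] proved the Lemmens–Seidel conjecture. They use that one small subgraph can account for the only negative eigenvalue, they build forbidden subgraphs by adding many isolated vertices, and they project along the pillars of Lemmens and Seidel [16]. We choose a base that accounts for all negative eigenvalues, and we replace large independent sets and cliques in its pillars by limit vectors. Limits of large cliques go back to Hoffman [12].

## 3 Preliminaries

### 3.1 Matrices

By interlacing, deleting a row and the corresponding column of a real symmetric matrix lowers $\nu$ by $0$ or $1$. Adding a symmetric matrix of rank $r$ changes $\nu$ by at most $r$. If $M_B$ is an invertible principal submatrix of $M$ with Schur complement $M/B$, then
$$\nu(M)=\nu(M_B)+\nu(M/B).\tag{1}$$

We also use Hurwitz's theorem. If analytic functions converge locally uniformly to a function $p\neq0$, then the zeros of $p$ are exactly the limits of their zeros.

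### 3.2 Graphs

We write $\overline G$ for the complement of $G$, and $2G$ for $G\,\dot\cup\,G$.

**Lemma 3.1.** *Let $G$ have at least $k$ vertices.*

*(i) $\lambda_{2k}(\overline{2G})=-1-\eta_k(G)$ and $\eta_{2k-1}(\overline{2G})=-1-\lambda_k(G)$.*

*(ii) If $\eta_k(G)<0$, then $\eta_{k+1}(G\,\dot\cup\,K_{1,m})=\eta_k(G)$ for large $m$. If $\lambda_k(G)>-1$, then $\lambda_{k+1}(G\,\dot\cup\,K_m)=\lambda_k(G)$ for large $m$.*

*Proof.* We have $A(\overline{2G})=X+\mathbf J$ with $X=-\mathbf I-A(2G)$. The eigenvalues of $X$ come in equal pairs, and $\mathbf J$ is positive semidefinite of rank one. So (i) follows by interlacing. Part (ii) is clear from the spectra of $K_{1,m}$ and $K_m$. ∎

### 3.3 The theorem of Jiang and Polyanskii

**Theorem 3.2** ([14]). *(i) Every number at most $-\lambda^*$ is a limit point of $\eta_1$.*

*(ii) For $\theta<\lambda^*$ there are only finitely many minimal signed graphs with smallest eigenvalue less than $-\theta$.*

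We need (ii) only for $\theta=2$, in the following form.

**Lemma 3.3.** *There is an integer $s_0\geqslant3$ with the following property. Let $N$ be a symmetric integer matrix with diagonal entries in $\{0,1,2\}$. If all its principal submatrices of order at most $s_0$ are positive semidefinite, then so is $N$.*

*Proof.* Let $s_0\geqslant3$ bound the orders of the signed graphs in Theorem 3.2 (ii) for $\theta=2$. The submatrices of order at most $3$ show that a row with diagonal entry $0$ vanishes, and that $|N_{uv}|\geqslant2$ with $u\ne v$ forces rows $u$ and $v$ to agree up to sign. After deleting zero rows and repeated rows, we may assume that all off-diagonal entries lie in $\{0,\pm1\}$ and no diagonal entry is $0$.

Take the signed graph given by the off-diagonal entries, and attach two pendant vertices to each $u$ with $N_{uu}=1$. Call the result $\Sigma$. Then $N$ is the Schur complement of the pendant vertices in $2\mathbf I+A(\Sigma)$.

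Any $s_0$ vertices of $\Sigma$ lie in a subgraph formed by at most $s_0$ original vertices and their pendant vertices. By (1), this subgraph has smallest eigenvalue at least $-2$. Hence so has $\Sigma$, and $N$ is positive semidefinite. ∎

### 3.4 Ultraproducts

Fix a non-principal ultrafilter on $\mathbb N$. A statement holds for *almost all* $n$ if it holds on a member of the ultrafilter.

The *ultraproduct* $G$ of graphs $F_1,F_2,\dots$ has as vertices the sequences $(v_n)$ with $v_n\in V(F_n)$. Two sequences are equal, or adjacent, if their terms are so for almost all $n$. A set of vertices is *internal* if, for some sets $X_n\subseteq V(F_n)$, it consists of the sequences with $v_n\in X_n$ for almost all $n$. We use three standard facts.

- **(U1)** Finite sets, neighbourhoods of vertices, and Boolean combinations of internal sets are internal.
- **(U2)** A colouring of $G$ with finitely many internal colour classes comes from colourings of the $F_n$. A finite coloured graph occurs in $G$ if and only if it occurs in almost all $F_n$.
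- **(U3)** An internal set with arbitrarily large finite independent subsets has an infinite independent subset.

## 4 Forbidden subgraphs

Finitely many minimal graphs force a gap.

**Lemma 4.1.** *If $\mathcal F(k,\theta,0)$ is finite, then $\eta_k$ takes no value in $(-\theta-\delta,-\theta)$ for some $\delta>0$. If $\mathcal F(k,\theta,-1)$ is finite, then $\lambda_k$ takes no value in $(\theta-1,\theta-1+\delta)$ for some $\delta>0$.*

*Proof.* A graph $G$ with $\eta_k(G)<-\theta$ contains some $F\in\mathcal F(k,\theta,0)$, and $\eta_k(G)\leqslant\eta_k(F)<-\theta$. Only finitely many numbers $\eta_k(F)$ occur. The second statement is proved in the same way. ∎

The next result is not needed for the main theorems. It shows that the orders of the graphs in $\mathc F(k,2,0)$ grow at least like a tower of exponentials in $k$.

Put $m_1=1$ and $m_{i+1}=m_i(m_i+1)$, so that the numbers $m_i+1$ form Sylvester's sequence. Put $a_0=0$ and $a_k=m_{a_{k-1}+4}$. Thus $a_1=42$.

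**Proposition 4.2.** *The set $\mathcal F(k,2,0)$ contains a graph with at least $m_{a_{k-1}+3}$ vertices. In particular, some minimal graph with two eigenvalues below $-2$ has more than $10^{10^{12}}$ vertices.*

*Proof.* If $2\mathbf I+A(X)$ is invertible, let $f(X)$ be the sum of the entries of its inverse. Then $f$ is additive over disjoint unions, and $f(K_m)=1-\frac1{m+1}$. In the cone $C(X)$ the Schur complement at the apex is $2-f(X)$. So $C(X)$ has one more eigenvalue below $-2$ than $X$ if $f(X)>2$, and equally many otherwise. For $f(X)\neq2$, block inversion gives $f(C(X))=1/(2-f(X))$.

We construct graphs $T_k$ with exactly $k$ eigenvalues below $-2$ and $f(T_k)=-a_k$, starting from the graph $T_0$ without vertices. Let $t=a_{k-1}+3$ and
$$X=T_{k-1}\,\dot\cup\,K_{m_1}\,\dot\cup\cdots\dot\cup\,K_{m_t}.$$
As $\frac1{m_i+1}=\frac1{m_i}-\frac1{m_{i+1}}$, we get $f(X)=2+\frac1{m_{t+1}}$. So $T_k=C(X)$ is as required.

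Deleting any vertex of $K_{m_t}$ lowers $f(X)$ to exactly $2$. Hence a member of $\mathcal F(k,2,0)$ inside $T_k$ contains all of $K_{m_t}$. Finally, $m_5=1806$ and $m_{i+1}>m_i^2$ give $m_{45}>1806^{2^{40}}>10^{10^{12}}$. ∎

## 5 The eigenvalue is less than $-2$

**Theorem 5.1.** *For every $\theta>2$ there is a $k$ such that $\eta_k$ takes a value in $(-\theta-\delta,-\theta)$ for every $\delta>0$.*

*Proof.* For $\theta\geqslant\lambda^*$ we can take $k=1$, by Theorem 3.2 (i). So let $\theta=2+\varepsilon$ with $0<\varepsilon<\frac1{50}$.

Write $M(R)=\theta\mathbf I+A(R)$. If $R$ is a rooted graph with $M(R)$ invertible, let $g(R)$ be the diagonal entry of $M(R)^{-1}$ at the root. The following claim is in the spirit of Shearer's construction [19].

**Claim 5.2.** *There are numbers $g_1>g_0>\frac67$ such that the values $g(R)$, taken over rooted graphs with $M(R)$ positive definite, are dense in $[g_0,g_1]$.*

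*Proof of Claim 5.2.* Define $y(R)$ by $1/g(R)=1+1/y(R)$. Then $y(K_1)=1/(1+\varepsilon)$.

Let $M(R)$ be positive definite with $y=y(R)>0$, and let $m\geqslant0$. Form $R'$ by adding $m+1$ vertices that make a clique with the root of $R$, and take one of them as the new root. Eliminating the non-root vertices of $R$ leaves the matrix $\mathbf J+\operatorname{diag}(1/y,1+\varepsilon,\dots,1+\varepsilon)$ on this clique. Hence $M(R')$ is positive definite. Eliminating all remaining vertices but the new root gives
$$y(R')=\phi_m(y):=\phi\Bigl(1+y+\frac m{1+\varepsilon}\Bigr),\qquad\text{where }\phi(t)=\frac t{1+\varepsilon t}.$$

Let $y_0>0$ satisfy $y_0(1+y_0)=1/\varepsilon$. Then $y_0>6$ and $\phi(1+y_0)=y_0$. The interval $Y=[y_0,1/\varepsilon)$ has length $y_0^2>1$. So its translates by the numbers $1+m/(1+\varepsilon)$ cover $[1+y_0,\infty)$, and $\phi$ maps this half-line onto $Y$. Thus $Y=\bigcup_m\phi_m(Y)$.

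For every $j$, each point of $Y$ can therefore be written as $\phi_{i_1}\circ\cdots\circ\phi_{i_j}(y)$ with $y\in Y$. Each $\phi_m$ has Lipschitz constant at most $(1+\varepsilon)^{-2}$ on $[0,\infty)$. Replacing $y$ by $y(K_1)$ gives a value $y(R)$ within $(1+\varepsilon)^{-2j}/\varepsilon$ of the given point. So the values $y(R)$ are dense in $Y$, and we can take $g_0=y_0/(1+y_0)$ and $g_1=1/(1+\varepsilon)$. ∎

For $p>\theta^2$, the star $K_{1,p}$ rooted at its centre has $\nu(M(K_{1,p}))=1$ and $g(K_{1,p})=-\beta$, where $\beta=\theta/(p-\theta^2)$. Fix $p$ so large that $\beta<3(g_1-g_0)$. Since $\theta<3g_0$, we can fix an integer $q\geqslant1$ with $3g_0<\theta+q\beta<3g_1$.

Let $H$ be obtained by joining a new vertex $z$ to the roots of $q$ such stars and of three copies of $R$. The Schur complement at $z$ is
$$\sigma=\theta+q\beta-3g(R).$$
By Claim 5.2 we can choose $R$ with $M(R)$ positive definite and $-\delta<\sigma<0$. Then $\nu(M(H))=q+1$, by (1).

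The matrix $M(H)^{-1}$ has the diagonal entry $1/\sigma$, so $M(H)$ has an eigenvalue in $[\sigma,0)$. Hence $\eta_{q+1}(H)\in(-\theta-\delta,-\theta)$. As $q$ does not depend on $\delta$, the theorem follows. ∎

## 6 The eigenvalue is greater than $-2$

### 6.1 Coloured trees

Fix an integer $d$ and a finite set of colours. A *coloured tree* is a finite rooted tree whose leaves are coloured and all lie at distance $d$ from the root. Its *branches* are the subtrees rooted at the children of the root. Write $T\preceq T'$ if $T$ embeds in $T'$ with the root and the colours preserved.

By Higman's lemma [10] and induction on $d$, this is a well-quasi-order: every infinite sequence has an infinite increasing subsequence. Consequently every set of coloured trees has finitely many minimal elements. Also, every downward closed set is a finite union of downward closures of increasing sequences [18].

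A *rule* decides, from two colours and a distance, whether two leaves are adjacent. It turns $T$ into a graph $G(T)$ on the leaves, and $T\preceq T'$ makes $G(T)$ a subgraph of $G(T')$. A class of graphs has *bounded shrub-depth* [8] if all its members arise in this way for one $d$ and one set of colours. There are only finitely many rules, so such a class contains no infinite antichain.

A *flip* of a graph with respect to a partition complements the edges between some pairs of parts and inside some parts. The half-graph $H_t$ has parts $\{u_1,\dots,u_t\}$ and $\{v_1,\dots,v_t\}$, with $u_i\sim v_j$ if and only if $i\leqslant j$. The graph $tP_t$ consists of $t$ disjoint paths on $t$ vertices, and its $j$-th part consists of the $j$-th vertices of these paths.

**Theorem 6.1** (Mählmann [17]). *A class of graphs that is closed under taking subgraphs has bounded shrub-depth if, for some $t$, it contains no flip of $H_t$ and no flip of $tP_t$ with respect to these partitions.*

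**Lemma 6.2.** *Let $\theta<2$. For all $q$ and $\mu$, the graphs $G$ with $\nu(\theta\mathbf I+A(G)+\mu\mathbf J)\leqslant q$ form a class of bounded shrub-depth.*

*Proof.* Let $G$ be a flip of $X\in\{H_t,tP_t\}$, where $X$ has $r$ parts. The parts are independent sets in $X$, so
$$A(G)+\mu\mathbf J=A^\pm+L-D.$$
Here $L$ is constant on the blocks of the partition, $D$ is a diagonal $(0,1)$-matrix, and $A^\pm$ is $A(X)$ with some blocks negated. For both graphs, $A^\pm$ has the same spectrum as $A(X)$. Hence $\nu(\theta\mathbf I+A(G)+\mu\mathbf J)\geqslant\nu(\theta\mathbf I+A(X))-r$.

The eigenvalues of $H_t$ are $\pm\bigl(2\sin\frac{(2j-1)\pi}{4t+2}\bigr)^{-1}$ for $1\leqslant j\leqslant t$, and here $r=2$. Those of $tP_t$ are $2\cos\frac{j\pi}{t+1}$ for $1\leqslant j\leqslant t$, each $t$ times, and here $r=t$. In both cases the lower bound tends to infinity with $t$. So Theorem 6.1 applies. ∎

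**Corollary 6.3.** *If $\theta<2$, then $\mathcal F(k,\theta,\mu)$ is finite.*

*Proof.* Its members form an antichain, and by interlacing they lie in the class of Lemma 6.2 with $q=k$. ∎

### 6.2 Limit points are totally real

A *pattern* $P$ is a coloured tree in which some edges are marked. Its *expansion* $P(s)$ is defined recursively: expand each branch, and take $s$ copies of it if it hangs from a marked edge. The next lemma is a standard type of statement about well-quasi-orders, and we include a proof.

**Lemma 6.4.** *For every sequence $T_1\preceq T_2\preceq\cdots$ there is a pattern $P$ such that the trees $T_n$ and the trees $P(s)$ have the same downward closure.*

*Proof.* We use induction on $d$. The case $d=0$ is trivial.

Let $\mathcal D$ be the set of trees $R$ of depth $d-1$ such that the number of branches of $T_n$ containing $R$ tends to infinity. This set is downward closed. By induction, it is the downward closure of the expansions of finitely many patterns $P_1,\dots,P_a$.

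There are finitely many minimal trees outside $\mathcal D$, and each is contained in boundedly many branches of $T_n$. So the number of branches of $T_n$ outside $\mathcal D$ is bounded. An embedding of $T_n$ in $T_{n+1}$ sends such branches to such branches. Hence their number is eventually a constant $b$, and from then on they form $b$ increasing sequences. Let $P'_1,\dots,P'_b$ be patterns for these sequences.

Let $P$ have the branches $P_i$ on marked edges and the branches $P'_j$ on unmarked edges. Each $T_n$ embeds in $P(s)$ for large $s$. Conversely, each $P_i(s)$ lies in $\mathcal D$, so it is contained in arbitrarily many branches of $T_n$ as $n$ grows. Therefore $P(s)$ embeds in $T_n$ for large $n$. ∎

**Theorem 6.5.** *Every limit point $\lambda>-2$ of $\eta_k$ is a totally real algebraic number.*

*Proof.* Let $\eta_k(G_n)\to\lambda$, and choose $\theta$ with $-\lambda<\theta<2$. For large $n$, the graph $G_n$ has fewer than $k$ eigenvalues below $-\theta$. By Lemma 6.2 we may pass to a subsequence with $G_n=G(T_n)$, for one rule and an increasing sequence of trees. Take $P$ from Lemma 6.4. By interlacing, $\eta_k(G(P(s)))\to\lambda$ as $s\to\infty$.

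A leaf of $P(s)$ is given by a leaf $\ell$ of $P$, its *origin*, together with a number in $\{1,\dots,s\}$ for each marked edge on the path to $\ell$. Fix a leaf $v$ with origin $\ell$, and partition the leaves by their origin and their distance from $v$. The cells are the orbits of the stabilizer of $v$ in the group that permutes repeated subtrees. So the partition is equitable for $G(P(s))$.

For $s\geqslant2$, the index set of the cells does not depend on $s$. Given a leaf $u$, the number of leaves with a prescribed origin and prescribed distances from $u$ and $v$ is a product of factors $0,1,s,s-1,s-2$. This product, as a polynomial in $s$, depends only on the cell of $u$ and on the prescribed data. Hence the quotient matrix $Q_\ell(s)$ has entries in $\mathbb Z[s]$.

The eigenvalues of $Q_\ell(s)$ are eigenvalues of $G(P(s))$, so they are real. Conversely, an eigenvector of $G(P(s))$ is non-zero at some leaf $v$, and its average over the stabilizer of $v$ is non-zero. So every eigenvalue of $G(P(s))$ is a root of
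$$p(s,x)=\prod_\ell\det\bigl(x\mathbf I-Q_\ell(s)\bigr)\in\mathbb Z[s,x].$$

Let $s^ep_0(x)$ be the leading term of $p$ with respect to $s$. Then $s^{-e}p(s,x)\to p_0(x)$ locally uniformly. By Hurwitz's theorem, $p_0(\lambda)=0$ and all roots of $p_0$ are real. Since $p_0$ is a non-zero integer polynomial, the theorem follows. ∎

### 6.3 Totally real numbers are limit points

We use the theorem of Estes [7] that every totally real algebraic integer is an eigenvalue of a graph.

**Theorem 6.6.** *Every totally real algebraic number $\lambda<0$ is a limit point of $\eta_k$ for some $k$.*

*Proof.* Choose an integer $N\geqslant2$ such that $N\lambda$ is an algebraic integer. Let $R$ be a graph without isolated vertices that has the eigenvalue $-N\lambda$. Let $D$ be its diagonal matrix of valencies.

Let $C$ be the adjacency matrix of $K_{N+1,N+1}$ with a perfect matching removed, and let $ab$ be an edge of this graph. For matrices of order $N+1$ we have $(\mathbf J-\mathbf I)^{-1}=\frac1N\mathbf J-\mathbf I$. Therefore
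$$(C^{-1})_{aa}=(C^{-1})_{bb}=0,\quad(C^{-1})_{ab}=\tfrac1N,\quad(C^{-2})_{aa}=(C^{-2})_{bb}=c>0,\quad(C^{-2})_{ab}=0.$$

Replace each edge $uv$ of $R$ by a new copy of this graph, with $u$ joined to $a$ and $v$ joined to $b$. Then replace each new vertex by $s$ pairwise non-adjacent twins. Call the result $G_s$. The rank of $A(G_s)$ is at most the order of $G_1$, so $G_s$ has boundedly many negative eigenvalues.

An eigenvector $z$ with eigenvalue $x\neq0$ is constant on twin classes. For the copy at the edge $uv$, let $y$ be the vector of the sums of $z$ over the twin classes. The eigenvalue equations on this copy read
$$\bigl(\tfrac xs\mathbf I-C\bigr)y=z_u\mathbf e_a+z_v\mathbf e_b.$$
We solve for $y$ and substitute in the equations at the vertices of $R$. For $x$ in a small complex disc around $\lambda$ and for large $s$, we find that $x$ is an eigenvalue of $G_s$ if and only if a matrix
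$$\Sigma_s(x)=x\mathbf I+\tfrac1NA(R)+\tfrac{cx}sD+O(s^{-2})$$
is singular. This matrix is analytic in $x$ and symmetric.

By Hurwitz's theorem, $G_s$ has an eigenvalue $x_s$ with $x_s\to\lambda$. Moreover,
$$D^{-1/2}\Sigma_s(\lambda)D^{-1/2}=X+\tfrac{c\lambda}s\mathbf I+O(s^{-2})$$
for a fixed real symmetric matrix $X$. This is invertible for large $s$, so $x_s\neq\lambda$. As $x_s$ is negative, some $k$ satisfies $x_s=\eta_k(G_s)$ for infinitely many $s$. ∎

## 7 Pillars

It remains to treat $\theta=2$.

**Theorem 7.1.** *The set $\mathcal F(k,2,\mu)$ is finite for all $k$ and $\mu$.*

Throughout this section we assume that $F_1,F_2,\dots$ are distinct members of $\mathcal F(k,2,\mu)$. Let $G$ be their ultraproduct, and let $M=2\mathbf I+A(G)+\mu\mathbf J$.

### 7.1 The base and its pillars

Every finite subgraph of $G$ is a proper subgraph of almost all $F_n$. So $\nu(M_X)<k$ for every finite set $X$. Let $q<k$ be the largest value of $\nu(M_X)$, and let $B$ be a minimal set attaining it. Then $M_B$ is invertible, since a symmetric matrix has an invertible principal submatrix with the same rank and the same $\nu$. We call $B$ the *base*. It may be empty.

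Let $V=V(G)\setminus B$. The *pillars* $\mathcal P_1,\dots,\mathcal P_t$ are the classes of vertices in $V$ with the same neighbours in $B$. By (1), the Schur complement $M/B$ is positive semidefinite on every finite subset of $V$. So there are vectors $\hat v$, for $v\in V$, in a real Hilbert space with
$$\langle\hat u,\hat v\rangle=(M/B)_{uv}=\gamma_{ij}+2\delta_{uv}+A(G)_{uv}\qquad(u\in\mathcal P_i,\ v\in\mathcal P_j),\tag{2}$$
where $\gamma_{ij}$ depends only on the two pillars.

A map on $V$ is *tame* if it takes finitely many values and has internal level sets. A vector $y$ is *tame* if the map $v\mapsto\langle\hat v,y\rangle$ is tame. By (U1), the tame vectors form a linear space that contains every $\hat v$. If $W$ is a finite-dimensional space of tame vectors, then the map sending $v$ to the projection $\hat v_W$ of $\hat v$ on $W$ is tame.

### 7.2 Limits

**Lemma 7.2.** *Let $x_1,x_2,\dots$ be tame vectors with $\langle x_i,x_j\rangle=a+b\delta_{ij}$, where $b>0$. Assume that all numbers $\langle\hat v,x_i\rangle$ lie in one finite set. Then $x_i$ converges weakly to a tame vector $c$, with $|c|^2=a$, $\langle x_i-c,c\rangle=0$ and $|x_i-c|^2=b$. For each $v$ we have $\langle\hat v,x_i\rangle=\langle\hat v,c\rangle$ for all large $i$.*

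*Proof.* The averages of the first $m$ and the first $m'>m$ vectors have squared distance $b(\frac1m-\frac1{m'})$. So the averages converge to a vector $c$, and $\langle x_i,c\rangle=|c|^2=a$. Hence the vectors $x_i-c$ are pairwise orthogonal, orthogonal to $c$, and of squared norm $b$. Bessel's inequality gives
$$\sum_i\langle y,x_i-c\rangle^2\leqslant b|y|^2\qquad\text{for every }y.$$
This proves weak convergence, so $\langle\hat v,c\rangle$ lies in the given finite set.

The norms $|\hat v|$ are bounded. So there is an $L$, independent of $v$, such that $\langle\hat v,x_i\rangle\neq\langle\hat v,c\rangle$ for at most $L$ indices $i$. Thus $\langle\hat v,c\rangle$ is the majority value among $\langle\hat v,x_1\rangle,\dots,\langle\hat v,x_{2L+1}\rangle$, and $c$ is tame. ∎

An infinite sequence of distinct vertices of one pillar is *homogeneous* if it forms an independent set or a clique. By Ramsey's theorem, every infinite subset of $V$ contains such a sequence.

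Lemma 7.2 applies to a homogeneous sequence in $\mathcal P_i$, with $(a,b)=(\gamma_{ii},2)$ for an independent set and $(a,b)=(\gamma_{ii}+1,1)$ for a clique. We call the resulting vector a *limit* of $\mathcal P_i$. In the first case it is a *centre*, and in the second a *clique limit*. If $c$ is a limit of $\mathcal P_i$, then (2) gives
$$\langle\hat v,c\rangle,\ \langle c',c\rangle\in\{\gamma_{ij},\gamma_{ij}+1\}\quad\text{for all }v\in\mathcal P_j\text{ and all limits }c'\text{ of }\mathcal P_j.\tag{3}$$

**Lemma 7.3.** *There is a finite-dimensional space $W$ of tame vectors that contains all centres and has the following property. The projection $\bar c$ of any limit $c$ on $W^\perp$ is either $0$, or a tame unit vector with $\langle\hat v,\bar c\rangle\in\mathbb Z$ for all $v\in V$.*

*Proof.* Consider one pillar, and write $\gamma=\gamma_{ii}$. By (3), two centres $c,c'$ satisfy $|c-c'|^2=2\gamma-2\langle c,c'\rangle\leqslant0$. So the pillar has at most one centre. If $c$ is a centre and $c'$ is a clique limit, then $|c'-c|^2=2\gamma+1-2\langle c,c'\rangle$ is $1$ or $-1$. So $c'-c$ is a unit vector.

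Suppose that $c_1,\dots,c_m$ are distinct clique limits of the pillar. By (3), their mutual inner products equal $\gamma$. Choose $v_1,\dots,v_m$ in turn, with $v_j$ so far out in a sequence defining $c_j$ that
$$\langle\hat v_j,\hat v_i\rangle=\gamma\quad(i<j)\qquad\text{and}\qquad\langle\hat v_j,c_l\rangle=\gamma\quad(l>j).$$
These vertices form an independent set of size $m$. By (U3), a pillar without a centre therefore has only finitely many limits.

Let $\mathcal C$ be the finite set of all centres and all limits of pillars without a centre. Let $\mathcal E_1$ be the set of unit vectors $c'-c$, where $c$ is the centre and $c'$ is a clique limit of the same pillar. By (3), the members of $\mathcal E_1$ have integer inner products with all $\hat v$, with all limits, and with each other. In particular, any two of them are orthogonal or equal up to sign.

By Bessel's inequality, only finitely many members of $\mathcal E_1$ are not orthogonal to $\mathcal C$. Let $W$ be spanned by these and by $\mathcal C$. Then each member of $\mathcal E_1$ lies in $W$ or in $W^\perp$, and the lemma follows. ∎

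### 7.3 Two projections

Let $\bar v$ be the projection of $\hat v$ on $W^\perp$.

**Lemma 7.4.** *There is a finite set $K\subseteq V$ such that $|\bar u|^2\leqslant2$ and $\langle\bar u,\bar v\rangle\in\mathbb Z$ for all $u\in V\setminus K$ and $v\in V$.*

*Proof.* Split the pillars into finitely many *cells* according to the value of $\hat v_W$. Then $\langle\bar u,\bar v\rangle-2\delta_{uv}-A(G)_{uv}$ depends only on the cells of $u$ and $v$. Let $K$ be the union of the finite cells.

Take an infinite cell, and a homogeneous sequence $u_1,u_2,\dots$ in it with limit $c$. As $(\hat u_i)_W$ is constant, the vector $\hat u_i-c$ is orthogonal to $W$ and equals $\bar u_i-\bar c$. It is also orthogonal to $c$, and hence to $\bar c$. So $|\bar u_i|^2=|\bar c|^2+b$. For an independent set we have $\bar c=0$ and $b=2$. For a clique we have $|\bar c|^2\leqslant1$ and $b=1$. Thus $|\bar u_i|^2\leqslant2$.

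For each $v$ and all large $i$, Lemmas 7.2 and 7.3 give $\langle\bar u_i,\bar v\rangle=\langle\bar c,\hat v\rangle\in\mathbb Z$. By the first paragraph, both conclusions extend to the whole cell. ∎

Let $\mathcal E$ be the set of tame unit vectors $e$ with the following two properties:

- $\langle\bar v,e\rangle\in\mathbb Z$ for all $v\in V$;
- $e$ is the weak limit of a sequence of integer combinations of the vectors $\bar v$.

Then $\mathcal E\subseteq W^\perp$, and $\mathcal E$ contains every non-zero vector $\bar c$ of Lemma 7.3. Two members of $\mathcal E$ have an integer inner product, so they are orthogonal or equal up to sign. Each $\bar v$ is orthogonal to all but finitely many of them.

Let $\tilde v$ be the projection of $\bar v$ on $\mathcal E^\perp$. It differs from $\bar v$ by an integer combination of members of $\mathcal E$. So Lemma 7.4 also holds for the vectors $\tilde v$. Let $\Gamma$ be the graph on $V$ in which distinct $u$ and $v$ are adjacent if $\langle\tilde u,\tilde v\rangle\neq0$.

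**Lemma 7.5.** *Every component of $\Gamma$ is finite.*

*Proof.* Suppose that $v$ has infinitely many neighbours in $\Gamma$. Choose a homogeneous sequence $u_1,u_2,\dots$ among those outside $K$. Its limit projects to $0$ on $W^\perp\cap\mathcal E^\perp$, so $\tilde u_i\to0$ weakly. This is impossible, as $\langle\tilde u_i,\tilde v\rangle$ is a non-zero integer. Hence all valencies in $\Gamma$ are finite.

By König's lemma, an infinite component now contains an infinite induced path $u_1,u_2,\dots$, and we may assume that it avoids $K$. Choose $y_i=\pm\tilde u_i$ such that $\langle y_i,y_{i+1}\rangle\leqslant-1$ for all $i$. Put $x_m=y_1+\cdots+y_m$. Then
$$0\leqslant|x_m|^2=2-\sum_{i\leqslant m}\bigl(2-|y_i|^2\bigr)-2\sum_{i<m}\bigl(-1-\langle y_i,y_{i+1}\rangle\bigr).$$
The summands are non-negative integers, so only finitely many are non-zero. After removing an initial segment of the path, we may assume that $|y_i|^2=2$ and $\langle y_i,y_{i+1}\rangle=-1$ for all $i$.

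Since $|\bar u_i|^2\leqslant2$, it follows that $y_i=\pm\bar u_i$. So the vectors $x_m$ are tame, the numbers $\langle\hat v,x_m\rangle$ are bounded integers, and $\langle x_m,x_{m'}\rangle=1+\delta_{mm'}$. By Lemma 7.2, the $x_m$ converge weakly to a vector $e\in\mathcal E$. But every $x_m$ is orthogonal to $\mathcal E$. So $\langle e,e\rangle=0$, a contradiction. ∎

### 7.4 Proofs of the main theorems

*Proof of Theorem 7.1.* Let $K'$ be the union of the components of $\Gamma$ that meet $K$. It is finite, by Lemma 7.5. Let $W'$ be spanned by $W$ and the finitely many members of $\mathcal E$ that are not orthogonal to all $\bar v$ with $v\in K'$. Then $W'$ is a finite-dimensional space of tame vectors.

Let $N$ be the Gram matrix of the projections of the $\hat v$ on $(W')^\perp$, so that
$$N_{uv}=(M/B)_{uv}-\langle\hat u_{W'},\hat v_{W'}\rangle.\tag{4}$$
For $v\in K'$ this projection is $\tilde v$. Hence $N$ has the following properties.

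- (a) Every finite principal submatrix of $N$ is positive semidefinite.
- (b) $N_{uv}=0$ if $u\notin K'$ and $v\in K'$.
- (c) On $V\setminus K'$, the entries of $N$ are integers and the diagonal entries lie in $\{0,1,2\}$.

Give each vertex of $B\cup K'$ its own colour. Colour every other vertex $v$ by its pillar and by $\hat v_{W'}$. This is a colouring with finitely many internal classes. By (2) and (4), the entry $N_{uv}$ is determined by the colours of $u$ and $v$ and by whether they are equal, adjacent or non-adjacent.

By (U2), we can fix an $n$ such that the coloured graphs $F_n$ and $G$ have the same coloured subgraphs on at most $s_0+|B|+|K'|$ vertices. In particular, $F_n$ contains unique copies of $B$ and $K'$, and the colour of each other vertex determines its neighbours in $B$ just as in $G$. Assign to each vertex $v$ of $F_n$ outside $B$ the vector $w(v)\in W'$ that belongs to its colour.

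Let $M_n=2\mathbf I+A(F_n)+\mu\mathbf J$, and define
$$(N_n)_{uv}=(M_n/B)_{uv}-\langle w(u),w(v)\rangle.$$
The entries of $N_n$ are given by the same rule as those of $N$. By (a) and (b), the matrix $N_n$ is the direct sum of a positive semidefinite block on $K'$ and a second block. By (a) and (c), Lemma 3.3 applies to the second block.

So $N_n$ is positive semidefinite, and hence so is $M_n/B$. Now (1) gives $\nu(M_n)=q<k$. This contradicts $F_n\in\mathcal F(k,2,\mu)$. ∎

*Proof of Theorem 2.2.* Part (i) is Corollary 6.3 together with Theorem 7.1.

For (ii), take $k$ from Theorem 5.1. By Lemma 3.1, for all $j\geqslant2k$ and $\delta>0$, the eigenvalue $\eta_j$ takes a value in $(-\theta-\delta,-\theta)$ and $\lambda_j$ takes a value in $(\theta-1,\theta-1+\delta)$. Now apply Lemma 4.1. ∎

*Proof of Theorem 2.1.* The numbers listed in (i) are limit points, by Theorems 5.1 and 6.6.

Conversely, let $\lambda\geqslant-2$ be a limit point of $\eta_k$. Then $\lambda=-2$ or Theorem 6.5 applies, so $\lambda$ is a totally real algebraic number. It remains to see that $\lambda<0$.

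A graph with $\eta_k>0$ has no independent set of size $k$ and no clique of size $k+1$. By Ramsey's theorem, $\eta_k$ therefore takes only finitely many positive values. By Corollary 6.3 with $\theta=0$ and Lemma 4.1, it takes no value in some interval $(-\delta,0)$. So $\lambda<0$, and (i) is proved.

Part (ii) follows from (i) and Lemma 3.1 (i). The last statement follows from Lemma 3.1 (ii). ∎

**Remark 7.6.** By Theorem 2.2 and Lemma 4.1, every $\lambda\geqslant-2$ has an interval immediately to its left that contains no value of $\eta_k$. So for each fixed $k$, the limit points of $\eta_k$ are nowhere dense in $[-2,0]$, and they avoid some interval $(-2-\delta_k,-2)$. By Theorem 2.1, their union over all $k$ is dense in $[-2,0]$ and contains $(-\infty,-2]$. Thus no single $k$ gives all limit points.
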